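\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title{Optimal Detail-Free Trade\\ With Approximate Best Responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer and a seller have independent private values whose distributions they both know. A mediator who does not know the distributions must fix a trading mechanism, with voluntary participation and no deficit. We ask what fraction of the second-best gains from trade she can guarantee in every equilibrium and for every pair of distributions.

Letting a randomly chosen trader make a take-it-or-leave-it offer is known to guarantee one half. We show that this is optimal once the traders, in choosing their messages, may fall short of their best-response payoffs by an arbitrarily small fraction. No mechanism, however rich its messages and transfers, guarantees more than one half in all such approximate equilibria. The guarantee of the random proposer is almost unaffected.

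With exact best responses the answer changes completely. We construct a single mechanism all of whose equilibria attain a fraction $1-\varepsilon$ of the second best, for all distributions on a given bounded interval.

\medskip\noindent
\textsc{Keywords}: Bilateral Trade, Random Proposer, Prior Independence.\\
\textsc{JEL Classification}: C72, C78, D82.
\end{abstract}

\section{Introduction}\label{sec:intro}

\citet{MS83} identified the largest gains from trade that a privately informed buyer and seller can realize without a subsidy. Their second-best mechanism must be redesigned whenever the distributions of values change, a feature of trading rules to which \citet{W87} famously objected.

The leading alternative is the random proposer mechanism (henceforth RP). A fair coin selects one trader to name a price, which the other takes or leaves. The RP uses no information about the distributions, and it always yields at least half of the second best \citep{BCWZ17}. \citet[Section 5.2]{H26} records as an open problem the best fraction that a prior-independent mechanism can guarantee, and the mechanism that attains it. He also cautions that the question has to be posed with care if it is to exclude trivial solutions from implementation theory.

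We pose it without placing any restriction on messages. Instead we require the guarantee to hold whenever each trader obtains at least a fraction $1-\eta$ of his best-response payoff. The RP then guarantees $(1-\eta)/2$. Our main result is that, for every $\eta>0$, \emph{no} mechanism guarantees more than $1/2$.

The slack is essential. For $\eta=0$ we construct a mechanism that attains a fraction $1-\varepsilon$ of the second best in \emph{every} equilibrium. The optimal guarantee is therefore $1$ at $\eta=0$, and it tends to $1/2$ as $\eta$ tends to zero from above.

\section{Gains That Nobody Notices}\label{sec:example}

The source of the difficulty can be seen in a version of the standard example in which the RP performs worst. The buyer's value is $1$. The seller's cost is $0$ with probability $g$, and it is $1-2^{-l}$ with probability $g\gamma2^{l}$ for $l=1,\dots,N$. Here $\gamma\in(0,1/4)$, and $g$ makes the probabilities add up to one. A trader who is indifferent accepts.

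\begin{proposition}[Many Small Gains]\label{prn:example}
A posted price of $1$ yields the first-best gains from trade $g(1+\gamma N)$, while every equilibrium of the RP yields $g(1+\gamma N/2)$. The $N$ high-cost types together contribute at most $2\gamma g$ to the buyer's expected payoff from offering any given price.
\end{proposition}

Take $\gamma$ small and $\gamma N$ large. Nearly all the gains then come from the high-cost types, and the RP realizes about half of them. The remedy is to favor the seller. In the mirror image of the example, with a known cost and many low values, the remedy is to favor the buyer. A mediator who wants to beat one half has to find out which case she is in.

She cannot simply take the traders' word for it, since each wants to be favored. She must rely on the way in which the presence of the high-cost types alters their behavior. But the buyer can make $g$ by offering a price of zero, and those types are worth at most $2\gamma g$ to him, \emph{however many of them there are}. A buyer who is content with almost maximizing his payoff can ignore them.

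This is only suggestive, because a general mechanism can also ask the seller, score forecasts and impose fines. Our task is to show that none of this helps.

\section{Outline}\label{sec:outline}

Section \ref{sec:lit} reviews earlier work and Section \ref{sec:model} sets up the model. In Section \ref{sec:prelim} we describe the second best by a countable family of trading rules and derive the guarantee of the RP. Section \ref{sec:main} contains the main result, and Section \ref{sec:exact} the mechanism for exact equilibria. Section \ref{sec:end} concludes by discussing the scope of the two results. The proofs are in the Appendix, whose equation numbers begin with an ``A.''

\section{Relation to the Literature}\label{sec:lit}

One response to Wilson's objection is to insist on dominant strategies. With ex-post participation and budget balance this leaves only posted prices \citep{HR87}. \citet{BL19} weaken the requirement to ``strategic simplicity'' and arrive at take-it-or-leave-it offers with a price cap. Both papers confine attention to special classes of mechanisms. We allow complicated mechanisms and show that they do not improve the worst case.

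The guarantee of one half for the RP is due to \citet{BCWZ17}, and it is known to be tight for that mechanism \citep{H26}. A parallel literature uses the first best as its benchmark. \citet{DMSW22} showed that the RP attains a constant fraction of it. The constant is now known to be at least $1/e$ \citep{BWZ26} and below $0.437$ \citep{SC26}. \citet{LQRW26} show that a mediator who \emph{knows} the distributions can always attain half of the first best, and in general no more. These upper bounds concern either the RP or the cost of incentive constraints. Ours concerns the cost of the mediator's ignorance, for all mechanisms.

The textbook way to remove that ignorance is to have the traders report the prior and punish any disagreement \citep[Chapter 10]{B15}. This yields one good equilibrium among many bad ones. \citet{CK99}, \citet{CR05} and \citet{Br13} give more refined schemes for public goods and for auctions. In Section \ref{sec:exact} we borrow from \citet{CK99} the idea of scoring forecasts of the other party's report, and from \citet{AM92} the use of low-probability outcomes to pin down reports. What we have to add is a way of doing this with two traders, voluntary participation and no subsidy, at a loss that is \emph{proportional} to the gains from trade however small these are.

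Finally, our main result belongs with other findings that elaborate implementation schemes are fragile. \citet{AFHKT12}, for instance, perturb the players' information. We keep a correct common prior and relax optimization, using a multiplicative version of the approximate equilibria of \citet{R80}.

\section{Model}\label{sec:model}

\subsection{Traders and Benchmarks}

The buyer has value $v\sim F$ and the seller has cost $c\sim G$. The two are independent, and $F$ and $G$ are arbitrary Borel distributions on $[0,1]$. The traders are risk neutral, each knows his own type, and the \emph{prior} $(F,G)$ is common knowledge between them. The mediator knows only the interval.

The first best is $\FB=E[(v-c)^+]$. The second best $\SB$ is the supremum of $E[(v-c)x(v,c)]$ over the probabilities of trade $x$ of direct mechanisms that are Bayesian incentive compatible, interim individually rational, and run no expected deficit. The best posted price yields $\PP=\sup_p E[(v-c)\one\{c\le p\le v\}]$. Clearly $\PP\le\SB\le\FB$, and $\PP>0$ whenever $\FB>0$.

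\subsection{Mechanisms}\label{sub:mech}

In a mechanism each trader sends a message from an arbitrary measurable space, and the messages determine a lottery over outcomes. An outcome consists of lump sums $t_B$ and $t_S$ paid to the mediator (negative if received), a price $p\in[0,1]$, and one of three instructions: \emph{no trade}, a \emph{binding trade} at $p$, or an \emph{offer} at $p$.\footnote{We take the lump sums of each mechanism to be bounded, so that all expectations are defined. The bound is arbitrary.}

An offer leads to trade if both traders accept it, and nothing else depends on their answers.\footnote{This is a veto right of the kind studied by \citet{CJ09}. The mediator is free not to grant it.} We assume that these final answers are correct, so that an offer is accepted exactly when $c\le p\le v$. Every other decision is part of a message. Mechanisms with several stages are included through their normal forms.

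Throughout, mechanisms satisfy two requirements. There is \emph{no deficit}, meaning that $t_B+t_S\ge0$. \emph{Participation is voluntary}, meaning that each trader has a message which, whatever the other sends, rules out a binding trade and makes his own lump sum at most zero.

In the RP the messages are prices. One of the two is drawn with equal probability and becomes an offer, and there are no lump sums.

\subsection{Equilibrium and Guarantees}

A strategy maps a trader's type measurably to a lottery over messages. Write $U_i(\sigma)$ for the ex-ante payoff of trader $i\in\{B,S\}$ at the profile $\sigma$, and $W(\sigma)$ for the expected gains from trade. For $\eta\in[0,1)$, the profile is an \emph{$\eta$-equilibrium} if
\begin{equation}\label{eq:eta}
U_i(\sigma)\;\ge\;(1-\eta)\sup_{\sigma_i'}U_i(\sigma_i',\sigma_{-i})\qquad\text{for } i=B,S.
\end{equation}
The supremum is non-negative because participation is voluntary. A $0$-equilibrium is a Bayes--Nash equilibrium, which we simply call an equilibrium.

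The \emph{$\eta$-guarantee} of a mechanism is the infimum of $W(\sigma)/\SB$ over all priors with $\FB>0$ and all $\eta$-equilibria $\sigma$. We let $\rho(\eta)$ be the supremum of the $\eta$-guarantees of all mechanisms that have an equilibrium at every prior.

\section{Preliminary Results}\label{sec:prelim}

Call a measurable function $x:[0,1]^2\to[0,1]$ a \emph{rule} if it is non-decreasing in $v$, non-increasing in $c$, and zero whenever $v\le c$. The information rents that it requires are
\[
r_B(v,c)=\int_0^v x(s,c)\,ds,\qquad r_S(v,c)=\int_c^1x(v,s)\,ds .
\]
Its gains from trade and its budget surplus are
\[
W(x)=E[(v-c)x],\qquad \Pi(x)=W(x)-E[r_B+r_S].
\]
A \emph{step rule} is a rule that takes rational values and, for some integer $n\ge1$, depends only on $\lfloor nv\rfloor$ and $\lceil nc\rceil$. There are countably many step rules, and they suffice for all priors at once.

\begin{proposition}[Step Rules]\label{prn:step}
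For every prior, $\SB$ is the supremum of $W(x)$ over the step rules $x$ with $\Pi(x)\ge0$.
\end{proposition}

The next result is the theorem of \citet{BCWZ17}, whose argument carries over to approximate equilibria.

\begin{proposition}[Random Proposer Guarantee]\label{prn:rp}
The RP has an equilibrium at every prior. Each of its $\eta$-equilibria satisfies $W(\sigma)\ge\frac{1-\eta}{2}\,\SB$.
\end{proposition}

Intuitively, the second best is at most the sum of the profits that the two traders would make as proposers. In the RP each trader can secure half of his own such profit, whatever the other one names.

\section{Optimality of the Random Proposer}\label{sec:main}

We can now state our main result.

\begin{proposition}[The Limit of One Half]\label{prn:main}
Fix $\eta\in(0,1)$, an integer $N\ge20$, and a mechanism that has an equilibrium at every finitely supported prior. There is a prior with $\FB>0$ and at most $2N+1$ types of each trader, and an $\eta$-equilibrium $\sigma$ at that prior, such that
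\begin{equation}\label{eq:main}
W(\sigma)\;\le\;\Big(\frac12+\frac{170}{\eta N}\Big)\,\PP .
\end{equation}
\end{proposition}

The benchmark in \eqref{eq:main} is a posted price. The loss is thus entirely due to the mediator's ignorance, since a single number would let her avoid it. Letting $N$ grow, and using $\PP\le\SB$ and Proposition \ref{prn:rp}, we obtain the following.

\begin{proposition}[Optimal Guarantee]\label{prn:opt}
For every $\eta\in(0,1)$,
\[
\frac{1-\eta}{2}\;\le\;\rho(\eta)\;\le\;\frac12 ,
\]
and the RP guarantees the lower bound. In particular $\lim_{\eta\downarrow0}\rho(\eta)=1/2$, and the RP attains this limit.
\end{proposition}

The argument starts from a symmetric prior. Each trader has one strong type (value $1$ or cost $0$) and a ladder of weak types, each of whom gains only from trade with the other side's strong type. We take \emph{any} equilibrium at this prior. The two strong types have a unit of surplus to share, and the ladders can add almost nothing to their rents. So one of them, say the seller, receives at most about one half. No high-cost seller can then trade with the strong buyer much more than half of the time, or else the zero-cost seller would imitate him.

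Somewhere on the seller's ladder, two adjacent types trade with almost the same probability. Between them we insert the high-cost types of Section \ref{sec:example}, and we have all of them send the messages of the weaker neighbor. This costs them very little. Since they pool, the buyer cannot price discriminate among them, and they are worth very little to him. Since the distribution of messages has not changed, no forecast is falsified and no new fine is triggered. Yet the new types now account for nearly all the gains from trade.

The resulting profile is close to an equilibrium type by type, and not only on average. The strong buyer loses at most a fraction $\eta$ of his own payoff. Each inserted type loses at most a fraction $1/(N-1)$ of what he would earn by making a take-it-or-leave-it offer. All other types optimize exactly.

\section{Exact Best Responses}\label{sec:exact}

When $\eta=0$ the mediator can exploit incentives that are arbitrarily weak. Fix $\varepsilon\in(0,1)$ and let $\alpha=\varepsilon/4$. We first attach a trading rule and a transfer to each prior $\theta$, computing all expectations under $\theta$.

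Enumerate the step rules, and take the first one with $\Pi\ge0$ and $W\ge(1-\alpha)\SB$. It exists by Proposition \ref{prn:step}. If its surplus $\Pi$ is positive, mix it with the rule $\one\{v>c\}$, giving the latter the weight $\Pi/(\Pi+\FB)$. That rule is first best and has surplus $-\FB$, so the mixture has zero surplus and no smaller gains. Call the result $\tilde x_\theta$, and set $x_\theta=(1-\alpha)\tilde x_\theta+\alpha(v-c)^+$. The rule $(v-c)^+$ also has zero surplus. Hence
\begin{equation}\label{eq:xtheta}
\Pi(x_\theta)=0,\qquad W(x_\theta)\ge(1-\alpha)^2\,\SB(\theta).
\end{equation}
Using the rents of $x_\theta$, let $P(v)=E_c[vx_\theta-r_B]$ and $Q(c)=E_v[cx_\theta+r_S]$. Both lie in $[0,1]$, and $E[P]=E[Q]$ by \eqref{eq:xtheta}. In the manner of \citet{AGV79}, define
\[
a_\theta(v,c)=P(v)+Q(c)-E[P]\;\in\;[-1,2].
\]
The expectation of $a_\theta$ over $c$ is $P(v)$, and its expectation over $v$ is $Q(c)$. All of these objects are Borel in $\theta$, because $W$ and $\Pi$ are Borel for each rule and $\SB$ is a countable supremum of Borel functions.

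In the \emph{forecast mechanism} (henceforth FM) trader $i$ submits a \emph{stake} $z_i\in[0,1]$, a \emph{report} $w_i\in[0,1]$, a \emph{forecast} $f_i$ and a \emph{claim} $\kappa_i$. He \emph{enters} if $z_i>0$. His \emph{signal} $s_i$ equals $w_i$ if he enters, and $2$ otherwise. The forecast and the claim are distributions on $[0,1]\cup\{2\}$. The forecast is about the signal of the other trader $j$, and the claim is about his own. The outcome is determined as follows.

\begin{enumerate}
\item Trader $i$ pays the mediator a \emph{fee} $z_i^2\,(1+\ell(f_i,s_j))$, where
\[
\ell(f,s)=\int_0^2\big(f([0,u])-\one\{s\le u\}\big)^2du
\]
is the scoring rule of \citet{MW76}.
\item If both traders enter and $\kappa_i\ne f_j$, trader $i$ pays the mediator a \emph{fine} of $5$.
\item With probability $\alpha$ it is the \emph{buyer's turn}. A price $p$ is drawn uniformly from $[0,1]$, and if $p\le w_B$ it becomes an offer with probability $z_B$. With probability $\alpha$ it is the \emph{seller's turn}, which is the same with $p\ge w_S$ and $z_S$.
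\item With probability $1-2\alpha$ it is the \emph{main round}. Nothing happens unless both traders enter and both claims give positive probability to $[0,1]$. In that case let $\theta$ be the pair of claims conditioned on $[0,1]$. The buyer pays the seller the lump sum $a_\theta(w_B,w_S)$, and a binding trade at price zero takes place with probability $x_\theta(w_B,w_S)$.
\end{enumerate}

The FM runs no deficit, and a zero stake ensures voluntary participation.

\begin{proposition}[Exact Equilibria]\label{prn:exact}
The FM has an equilibrium at every prior. If $\FB>0$, then in every equilibrium
\[
W(\sigma)\;\ge\;U_B(\sigma)+U_S(\sigma)\;\ge\;(1-\varepsilon)\,\SB .
\]
Hence $\rho(0)=1$.
\end{proposition}

A trader benefits from his own turn even if the other stays out, and the fee is quadratic in the stake. So every type with anything to gain chooses a positive stake, possibly a tiny one. A positive stake makes his forecast correct, because the forecast affects his payoff only through the fee. The fine, which no one pays in equilibrium, then makes the other trader's claim correct.

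\citet{LQRW26} prove that $\SB\ge\FB/2$ for all priors on $[0,1]$, and that the constant $1/2$ cannot be raised. It follows that every equilibrium of the FM satisfies
\[
W(\sigma)\;\ge\;\frac{1-\varepsilon}{2}\,\FB .
\]
This exceeds the guarantee of the RP for small $\varepsilon$. Up to $\varepsilon$, it matches the guarantee of a mediator who knows the prior and can choose the equilibrium.

\section{What a Mediator Can Learn}\label{sec:end}

Taken together, the results say that a mediator can learn everything she needs from the traders, but only by relying on payoff differences that are negligible to them. Proposition \ref{prn:main} measures this reliance. To guarantee $1/2+\beta$ on priors with $2N+1$ types, a mechanism needs $\eta\le170/(\beta N)$. No fixed degree of precision serves for all priors, and a mediator who is unwilling to assume perfect precision can do no better in the worst case than to toss a coin.

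These conclusions have limits. Proposition \ref{prn:main} treats as exact only the final answers to an offer that both traders may refuse, and it allows approximate play in every other decision. It uses the ex-ante criterion \eqref{eq:eta}. We have not proved it under the stricter requirement that \emph{every type} be within a fraction $\eta$ of his own best payoff. The FM, unlike the RP, uses the upper bound on values and makes the traders pay fees to the mediator. Finally, we have not determined the best guarantee in approximate equilibrium when the benchmark is the first best.

\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesection}{A.\arabic{section}}
\section*{Appendix}

\section{The Proof of Proposition \ref{prn:example}}

At a price of $1$ all types trade, and each high-cost type contributes $g\gamma$. This gives $g(1+\gamma N)$.

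A price $p<1/2$ is accepted only by the zero-cost seller, and gives the buyer $(1-p)g$. For $p\ge1/2$, let $l$ be the largest index with $1-2^{-l}\le p$. The high-cost types who accept have probability less than $g\gamma2^{l+1}$, and $1-p\le2^{-l}$. So they contribute at most $2\gamma g$, and the buyer's payoff is at most $g/2+2\gamma g<g$. The buyer therefore names $0$, which yields gains of $g$. Every type of the seller names $1$, which yields the first best. The average of the two is $g(1+\gamma N/2)$. \qed

\section{The Proof of Proposition \ref{prn:step}}

A rule with $\Pi\ge0$ is feasible: let the buyer pay $vx-r_B$ and the seller receive $cx+r_S$. So the supremum is at most $\SB$. If $\FB=0$, both equal zero. Assume then that $\FB>0$.

Take any feasible direct mechanism, with probability of trade $x$ and interim probabilities $X_B(v)$ and $X_S(c)$. By the standard envelope argument \citep{MS83}, $X_B$ is non-decreasing, $X_S$ is non-increasing, and the interim payoffs are at least $\int_0^vX_B$ and $\int_c^1X_S$. Hence $\Pi(x)\ge0$, where $W$ and $\Pi$ are given by the same formulas as for rules. We approximate $x$ in three steps.

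\step{1}{We replace $x$ by a monotone matrix.}

Fix $n$. Let $\varphi_i=\Pr(\lfloor nv\rfloor=i)$ and $\psi_j=\Pr(\lceil nc\rceil=j)$, and let $I$ and $J$ be the sets of indices with positive probability. Consider the matrix on $I\times J$ of conditional expectations of $x$. Its weighted row averages $A_i=E[X_B(v)\mid\lfloor nv\rfloor=i]$ are non-decreasing in $i$. Its weighted column averages $C_j=E[X_S(c)\mid\lceil nc\rceil=j]$ are non-increasing in $j$.

Following \citet{GKRS91} and \citet{GGKMS13}, let $y$ minimize $\sum\varphi_i\psi_jy_{ij}^2$ among the matrices with entries in $[0,1]$ and these averages. Suppose that $y_{ij}>y_{i'j}$ for some $i<i'$. Since $A_i\le A_{i'}$, there is a $j'$ with $y_{ij'}<y_{i'j'}$. Lower the entries $(i,j)$ and $(i',j')$ and raise the entries $(i',j)$ and $(i,j')$, each by $t$ divided by the probability of its cell. For small $t>0$ this is feasible, preserves all averages and lowers the objective, a contradiction. So $y$ is non-decreasing in $i$. In the same way it is non-increasing in $j$.

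\step{2}{There is a step rule $x_n$ with $W(x_n)\ge W(x)-5/n$ and $\Pi(x_n)\ge-7/n$.}

Let $\hat x(v,c)$ be the largest $y_{ij}$ with $i\le\lfloor nv\rfloor$ and $j\ge\lceil nc\rceil$, or zero if there is none. This function is monotone and agrees with $y$ on $I\times J$. For each $s$, the expectation $E_c[\hat x(s,c)]$ is either zero or equal to $A_i$ for some $i\le ns$. It is therefore at most $X_B(\min\{s+1/n,1\})$. Integrating, the buyer's expected rent under $\hat x$ exceeds that under $x$ by at most $1/n$. The same holds for the seller.

Next, $W(x)=E[vX_B]-E[cX_S]$. Replacing $X_B$ and $X_S$ by their cell averages gives $W(\hat x)$, and changes each term by at most $1/n$ because cells have width $1/n$. Hence $W(\hat x)\ge W(x)-2/n$ and $\Pi(\hat x)\ge-4/n$.

Now set $\hat x$ to zero wherever $\lfloor nv\rfloor\le\lceil nc\rceil$, a region that contains $\{v\le c\}$ and in which $v-c<2/n$. Then round down to multiples of $1/n$. These operations preserve monotonicity, do not raise the rents, and lower $W$ by at most $3/n$. The result is $x_n$.

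\step{3}{We restore the budget.}

Since $\FB>0$, there are rationals $\beta_1<\beta_2$ with $q=\Pr(c\le\beta_1,\,v\ge\beta_2)>0$. The rule $x^*=\one\{c\le\beta_1,\,v\ge\beta_2\}$ has $\Pi(x^*)=(\beta_2-\beta_1)q>0$. Fix a rational $\lambda\in(0,1)$ and let $n$ be a large multiple of the denominators of $\beta_1$ and $\beta_2$. Then $(1-\lambda)x_n+\lambda x^*$ is a step rule with $\Pi\ge0$ and $W\ge(1-\lambda)(W(x)-5/n)$. Letting $n\to\infty$ and then $\lambda\to0$ completes the proof. \qed

\section{The Proof of Proposition \ref{prn:rp}}

Let $\pi_B(v)=\max_p(v-p)^+\Pr(c\le p)$ and $\pi_S(c)=\max_p(p-c)^+\Pr(v\ge p)$. The objectives are jointly upper semicontinuous, so the maxima are attained by Borel selections. These selections form an equilibrium, because a trader's message affects his payoff only when his own price is drawn.

Let $x$ be a step rule with $\Pi(x)\ge0$. For fixed $c$ we can write $x(v,c)=\sum_i\lambda_i\one\{v\ge i/n\}$ with $\lambda_i\ge0$ and $\sum_i\lambda_i\le1$. Then
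\[
(v-c)x-r_B=\sum_i\lambda_i\,(i/n-c)\,\one\{v\ge i/n\},
\]
whose expectation over $v$ is at most $\pi_S(c)$. Symmetrically, the expectation of $(v-c)x-r_S$ over $c$ is at most $\pi_B(v)$. Adding up, $W(x)\le W(x)+\Pi(x)\le E[\pi_B]+E[\pi_S]$. By Proposition \ref{prn:step}, $\SB\le E[\pi_B]+E[\pi_S]$.

No trader loses from an offer, so trader $i$ can secure $E[\pi_i]/2$ against any strategy. In an $\eta$-equilibrium, therefore, $W(\sigma)=U_B(\sigma)+U_S(\sigma)\ge(1-\eta)\SB/2$. \qed

\section{The Proof of Proposition \ref{prn:main}}

Define the \emph{margin} of a type to be $d=v$ for the buyer and $d=1-c$ for the seller. Exchanging the two traders and replacing each price $p$ by $1-p$ maps our class of mechanisms onto itself and preserves margins, so the two sides can be treated symmetrically. The proof has six steps.

\step{1}{We define a symmetric prior.}

Let $\tau=2/N\le1/10$ and $R=4^N$. Put $\delta_0=1$ and $\delta_k=\tau R^{-k}$ for $k=1,\dots,N$. Each trader is of type $k\in\{0,\dots,N\}$ with probability $g_k=gR^k$, where $g$ makes the probabilities add up to one. Type $k$ has margin $\delta_k$. Notice that
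\begin{equation}\label{eq:weights}
g_k\delta_k=\tau g\qquad\text{for }k\ge1 .
\end{equation}
Trade between two types with positive indices destroys surplus. Hence $\FB=g^2(1+2N\tau)=5g^2$, and a posted price of $1$ yields $g^2(1+N\tau)=3g^2$.

Fix an equilibrium $\sigma$ at this prior. For $d\in[0,1]$, let $V_i(d)$ be the supremum of the payoffs available to trader $i$ with margin $d$ against the other trader's equilibrium strategy. Type $k$ obtains $V_i(\delta_k)$. Let $x^i_k$ be the probability that he trades.

\step{2}{We record the implications of incentive compatibility.}

We omit the index $i$. Voluntary participation gives $V\ge0$. The payoff from any fixed message is convex in $d$, so $V$ is convex.

Suppose that some lottery over messages gives a trader with margin $d$ the payoff $u$ and the probability of trade $x$. With margin $d'$ he could use the same lottery and accept the same offers, and answering offers correctly can only do better. So that lottery gives margin $d'$ a payoff of at least
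\begin{equation}\label{eq:mimic}
u+(d'-d)\,x .
\end{equation}
In particular $V(d')\ge V(\delta_k)+(d'-\delta_k)x_k$ for all $d'$ and $k$, so that $x_k$ is a subgradient of $V$ at $\delta_k$. It follows that
\begin{equation}\label{eq:mono}
x_N\le\dots\le x_1\le\frac{V(1)}{1-\tau},
\qquad
V(\delta_k)\ge\delta_k\Big(1-\frac1R\Big)x_{k+1}\quad\text{for }1\le k<N .
\end{equation}
By convexity we also have
\begin{equation}\label{eq:chord}
V(d)\le V(\delta_k)+(d-\delta_k)\,x_{k-1}\qquad\text{for }d\in[\delta_k,\delta_{k-1}].
\end{equation}

\step{3}{The two strong types satisfy $V_B(1)+V_S(1)\le g/(1-2\tau)$.}

A trade that involves a type $k\ge1$ creates a surplus of at most $\delta_k$. By \eqref{eq:weights},
\begin{equation}\label{eq:Wbase}
W(\sigma)\le g^2+\tau g\sum_{i}\sum_{k=1}^Nx^i_k .
\end{equation}
Since there is no deficit, $W(\sigma)\ge U_B(\sigma)+U_S(\sigma)$. By \eqref{eq:weights} and \eqref{eq:mono},
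\[
U_i(\sigma)=\sum_{k=0}^Ng_kV_i(\delta_k)\ge gV_i(1)+\tau g\Big(1-\frac1R\Big)\sum_{k=2}^Nx_k^i .
\]
Combining these inequalities and using \eqref{eq:mono} again,
\[
V_B(1)+V_S(1)\le g+\tau\Big(1+\frac NR\Big)\big(x_1^B+x_1^S\big)\le g+2\tau\big(V_B(1)+V_S(1)\big),
\]
which proves the claim.

By symmetry we may assume that $V_S(1)\le V_B(1)$. Then
\begin{equation}\label{eq:half}
\frac{V_S(1)}{1-\tau}\le\frac{g}{2(1-2\tau)(1-\tau)}\le\frac{g}{2(1-3\tau)} .
\end{equation}
If $V_B(1)\le g/16$, then \eqref{eq:mono} gives $x_k^i\le g/8$ for all $i$ and all $k\ge1$. By \eqref{eq:Wbase}, $W(\sigma)\le3g^2/2\le\PP/2$, and $\sigma$ itself proves the proposition. From now on we assume that
\begin{equation}\label{eq:buyerbig}
V_B(1)>g/16 .
\end{equation}

\step{4}{We construct a new prior and a new profile.}

By \eqref{eq:mono} there is a $k\in\{2,\dots,N\}$ with
\begin{equation}\label{eq:flat}
x^S_{k-1}-x^S_k\le\frac{x_1^S}{N-1}.
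\end{equation}
Let $\gamma=\eta/32$. For $l=1,\dots,N$ define
\[
d_l=2^{-l}\delta_{k-1},\qquad h_l=\frac{\gamma g}{d_l}.
\]
Each $d_l$ lies in $(\delta_k,\delta_{k-1})$, and so $d_l<\tau$. Moreover
\[
\sum_lh_l<2h_N=\gamma N2^Ng_{k-1}=\gamma N2^{-N}g_k<g_k .
\]
We can therefore move probability $h_l$ from the seller's type $k$ to a new type with margin $d_l$, for every $l$. The buyer's distribution is unchanged, and the seller now has $2N+1$ types.

In the profile $\sigma'$ all old types behave as in $\sigma$, and every new type uses the lottery over messages of the seller's type $k$. The distribution of each trader's messages is the same as before.

\step{5}{The profile $\sigma'$ is an $\eta$-equilibrium at the new prior.}

It is enough to show that each trader's ex-ante gain from deviating is at most $\eta$ times his payoff.

Nothing has changed on the buyer's side, so the seller's old types still optimize. By \eqref{eq:mimic}, new type $l$ obtains at least $V_S(\delta_k)+(d_l-\delta_k)x_k^S\ge0$. By \eqref{eq:chord} and \eqref{eq:flat}, he can gain at most $d_lx_1^S/(N-1)$ by deviating.\footnote{By \eqref{eq:mono} and \eqref{eq:half}, $x^S_1\le g$. The gain is thus at most a fraction $1/(N-1)$ of $d_lg$, his profit from offering the price $1$, as stated in Section \ref{sec:main}.} Weighting by $h_l$ and using \eqref{eq:mono}, the seller's ex-ante gain is at most
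\[
\frac{N\gamma g\,x_1^S}{N-1}\le2\gamma gV_S(1)\le\eta\,gV_S(1).
\]
His payoff is at least $gV_S(1)$, since every type has a non-negative payoff.

Now fix any message of the buyer. The distribution of outcomes is unchanged. The buyer's payoff changes only because new type $l$ accepts offers $p\in[1-d_l,1-\delta_k)$, which type $k$ refused. These prices exceed $1/2$, so only the buyer with value $1$ accepts them. His other types are unaffected and still optimize.

All new types use the same lottery over messages, so they face the same sub-probability distribution $\mu$ of offers. The change in the payoff of the buyer with value $1$ is
\[
\int_{[0,\,1-\delta_k)}(1-p)\sum_{l:\;d_l\ge1-p}h_l\;\mu(dp).
\]
If $m$ is the largest index in the sum, the integrand is at most $d_m\cdot2h_m=2\gamma g$. So the payoff from \emph{every} message rises by an amount between $0$ and $2\gamma g$. This type can therefore gain at most $2\gamma g=\eta g/16$ by deviating, which is less than $\eta V_B(1)$ by \eqref{eq:buyerbig}. The buyer's ex-ante gain is at most $\eta gV_B(1)$, and his payoff is at least $gV_B(1)$.

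\step{6}{We bound the gains from trade.}

Let $x_l'$ be the probability that new type $l$ trades. His payoff is non-negative, so \eqref{eq:mimic} with $d'=1$ gives $V_S(1)\ge(1-\tau)x'_l$. By \eqref{eq:half}, $x_l'\le g/(2(1-3\tau))$. Each of his trades creates a surplus of at most $d_l$. The seller's old types contribute at most the old first best. Hence
\[
W(\sigma')\le5g^2+\sum_lh_ld_lx'_l\le5g^2+\frac{N\gamma g^2}{2(1-3\tau)} .
\]
At the new prior a posted price of $1$ yields at least $g\sum_lh_ld_l=N\gamma g^2$. Recalling that $\gamma=\eta/32$ and $\tau=2/N$,
\[
\frac{W(\sigma')}{\PP}\le\frac{160}{\eta N}+\frac1{2(1-6/N)}\le\frac{160}{\eta N}+\frac12+\frac6N\le\frac12+\frac{170}{\eta N}.
\]
This is \eqref{eq:main}. \qed

\section{The Proof of Proposition \ref{prn:exact}}

Let $\underline c$ be the lowest point in the support of $G$, and $\bar v$ the highest point in the support of $F$. Call the buyer \emph{active} if $v>\underline c$, and the seller active if $c<\bar v$. If $\FB>0$, then $\underline c<\bar v$ and each trader is active with positive probability. We give the arguments for the buyer, and those for the seller are symmetric.

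Given a profile, let $\nu_i$ be the distribution of trader $i$'s signal and let $e_i=\nu_i([0,1])$ be the probability that he enters. The buyer's payoff from the seller's turn is non-negative and does not depend on the buyer's message. Leaving it aside, the payoff of type $v$ from the message $(z,w,f,\kappa)$ is
\begin{equation}\label{eq:payoff}
\alpha z\,y(v,w)-z^2\big(1+L(f)\big)+\one\{z>0\}\,D(v,w,\kappa).
\end{equation}
Here $y(v,w)=\int_0^w(v-p)^+\Pr(c\le p)\,dp$, $L(f)$ is the expectation of $\ell(f,s_S)$, and $D$ is the expected payoff from the main round less the expected fine. The term $D$ depends on neither $z$ nor $f$. For an inactive type, $y=0$. For an active type, $y(v,v)>0$, with $y(v,w)<y(v,v)$ if $w<v$ and $y(v,w)=y(v,v)$ if $w\ge v$.

In Steps 1 to 5 we assume that $\FB>0$ and fix an equilibrium. Every deviation that we use is a measurable modification of the message, so the conclusions hold almost surely.

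\step{1}{A trader who enters forecasts correctly.}

Up to a constant, $L(f)=\int_0^2\big(f([0,u])-\nu_S([0,u])\big)^2du$. This is uniquely minimized at $f=\nu_S$. The claim follows from \eqref{eq:payoff}.

\step{2}{If $e_S>0$, a buyer who enters claims $\nu_B$.}

By Step 1 every seller who enters forecasts $\nu_B$. Replacing any other claim by $\nu_B$ thus saves an expected fine of $5e_S$. The buyer's payoff in the main round lies in $[-2,2]$, and it is zero if the seller stays out. So the replacement costs at most $4e_S$.

\step{3}{With the claim $\nu_B$, the report $w=v$ maximizes $D$, and the maximum is non-negative.}

With this claim the buyer is not fined. If $e_S=0$, then $D=0$ for every claim. If $e_B=0$, the claim $\nu_B$ gives no probability to $[0,1]$ and again $D=0$.

Otherwise, by Step 2, every seller who enters claims $\nu_S$. The main round then uses $\theta^*=(F^*,G^*)$, the pair of true distributions of reports conditional on entry. Let $X(w)=\int x_{\theta^*}(w,c)\,dG^*(c)$, which is non-decreasing. The buyer's expected transfer is $P(w)=wX(w)-\int_0^wX$. Hence
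\begin{equation}\label{eq:D}
\begin{split}
D(v,v,\nu_B)&=(1-2\alpha)e_S\int_0^vX(s)\,ds\;\ge\;0,\\
D(v,v,\nu_B)-D(v,w,\nu_B)&=(1-2\alpha)e_S\int_w^v\big(X(s)-X(w)\big)ds\;\ge\;0 .
\end{split}
\end{equation}

\step{4}{Exactly the active types enter, and they report truthfully.}

An active buyer can send the message $(z,v,\nu_S,\nu_B)$ with
\begin{equation}\label{eq:z}
z=\frac{\alpha\,y(v,v)}{2(1+L(\nu_S))}\in(0,1).
\end{equation}
By \eqref{eq:payoff} and Step 3, this is strictly better than staying out. An inactive buyer who entered would gain by halving his stake. So the entrants are the active types, and $e_B,e_S>0$.

A report $w<v$ strictly lowers $y$ and does not raise $D$. Hence entrants have $w_B\ge v$ and, symmetrically, $w_S\le c$. It follows that $G^*([0,p])>0$ for every $p>\underline c$. Now $X(s)$ is the sum of a non-decreasing function and $\alpha\int(s-c)^+dG^*(c)$, so it is strictly increasing on $[\underline c,1]$. By \eqref{eq:D}, a report $w>v$ strictly lowers $D$ for an active type, and it leaves $y$ unchanged. Hence $w_B=v$.

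\step{5}{We bound the payoffs.}

By Step 4, $\theta^*$ is the prior conditioned on both traders being active. For any rule, the functions $(v-c)x$, $r_B$ and $r_S$ vanish when $v\le c$. Almost surely, $v>c$ implies that both traders are active. So the values of $W(x)$ and $\Pi(x)$ under $(F,G)$ are $e_Be_S$ times their values under $\theta^*$. Proposition \ref{prn:step} then gives $\SB(F,G)=e_Be_S\,\SB(\theta^*)$.

By \eqref{eq:xtheta}, the expected gains from trade in the main round are at least
\[
(1-2\alpha)\,e_Be_S\,(1-\alpha)^2\,\SB(\theta^*)\;\ge\;(1-\varepsilon)\,\SB(F,G).
\]
These gains accrue to the traders, since the transfers in that round are balanced and no fines are paid. An entrant's optimal stake is \eqref{eq:z}, at which his expected fee is half of his expected payoff from his own turn. Therefore $U_B+U_S\ge(1-\varepsilon)\SB$. Finally, $W\ge U_B+U_S$ because there is no deficit.

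\step{6}{An equilibrium exists.}

If $\FB=0$, then almost all types are inactive, and by \eqref{eq:payoff} it is an equilibrium for both traders to stay out.

If $\FB>0$, let $\nu_B$ and $\nu_S$ be the distributions of signals when the active types enter and report truthfully and the others stay out. Let each active type use the stake \eqref{eq:z}, report his type, and submit the correct forecast and claim. Against this behavior, the calculations in Steps 1 to 3 show that any message with $z>0$ is weakly improved by making the forecast, the claim and the report correct.

For an active type, \eqref{eq:z} is then the best positive stake, and it is better than staying out. For an inactive buyer $y=0$. Also $D(v,v,\nu_B)=0$ by \eqref{eq:D}, because $X$ vanishes on $[0,\underline c]$. Any positive stake costs him a fee, so staying out is optimal.

We have shown that the $0$-guarantee of the FM is at least $1-\varepsilon$, for any $\varepsilon$. No guarantee exceeds $1$, because $\SB=\FB$ when both distributions are degenerate. Hence $\rho(0)=1$. \qed

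\end{document}
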